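\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{result}{Result}
\newtheorem{problem}{Problem}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\plu}{\mathrm{plu}}

\begin{document}
\title{Metric Distortion with Several Winners:\\ Tight Bounds and Fairness Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goel, Krishnaswamy and Munagala conjectured that a randomized social choice rule can achieve metric distortion $2$. The conjecture is false, and the optimal constant is still unknown. We study the same question for rules that select $k$ winners, where each agent uses her favorite winner and the benchmark is the best single alternative. The analogue of the conjectured value is then $1+2/(k+1)$. We prove that the optimal distortion is
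\[
1+\frac{2}{k+1}+\Theta(k^{-3}),
\]
so the conjecture fails for every $k$, but only in the third-order term. For every $k\ge2$, the upper bound is $1+2k/(k^2+k-1)$, and it is achieved by $k$ independent draws from one lottery. In particular, two winners give distortion $9/5$. The same rule has the optimal fairness ratio $3$. For all $\alpha$ at once, it is nearly optimal for the total cost of the worst-off $\alpha$ fraction of agents. Weighted-tournament rules, in contrast, cannot get below $3$ with any fixed number of winners. We do not determine the single-winner constant.
\end{abstract}

\section{Introduction}
A social choice rule sees how agents rank the alternatives, but not what the alternatives cost them. In the metric distortion framework \cite{ABEPS}, costs are distances in an unknown metric space. A rule is judged by the worst-case ratio between the social cost of its outcome and that of the best alternative.

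Goel, Krishnaswamy and Munagala \cite{GKM} conjectured that the optimal ratio is $3$ for deterministic rules and $2$ for randomized rules. They also introduced the \emph{fairness ratio}, which asks for one guarantee covering the sum of the $h$ largest costs for every $h$. The deterministic conjecture is true, even for the fairness ratio \cite{GHS}. The randomized conjecture is false \cite{CR,PS}. The optimal randomized distortion is now known to lie between $2.1126$ \cite{CR} and $2.1248$ \cite{CFHRWY}.

Many decisions allow more than one winner: a town can open two clinics, and a service can offer three plans. Each agent then uses the option she likes best. Banihashem et al.\ \cite{Bi} proposed comparing such a committee with the best single alternative. This measures how well a few extra winners make up for the missing cardinal information. In this paper we find the best guarantee for randomized rules, up to a constant factor in its third-order term.

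\paragraph{Warm-up example.}
Suppose that there are many alternatives and that every ordering is reported equally often. A committee of size $k$ will almost surely miss a randomly chosen alternative $o$. Put every agent at distance $1$ from $o$ and from the alternatives she prefers to $o$, and at distance $3$ from the rest. A $1/(k+1)$ fraction of the agents prefer $o$ to the whole committee, and these agents pay $3$. The distortion therefore approaches $1+2/(k+1)$. For $k=1$ this is the conjectured value $2$. Our question is how much worse any other instance can be.

\subsection{Our contributions}
Let $D_k$ be the optimal distortion of randomized rules with $k$ winners.

\paragraph{Bounds on distortion.}
Our main result says that the warm-up example is almost the worst instance.

\begin{result}[Theorem \ref{thm:upper}]
For every $k\ge2$,
\[
D_k\le 1+\frac{2k}{k^2+k-1}=1+\frac{2}{k+1}+\frac{2}{(k+1)(k^2+k-1)}.
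\]
\end{result}

The last term cannot be reduced by more than a constant factor.

\begin{result}[Theorem \ref{thm:lower}]
For every $k\ge1$,
\[
D_k\ge 1+\frac{2}{k+1}+\frac{1}{(k+1)(2k^2+5k+1)}.
\]
\end{result}

The two bounds are close already for small committees.
\begin{center}
\begin{tabular}{l|ccccc}
$k$&2&3&4&5&10\\ \hline
lower bound&1.684&1.507&1.403&1.335&1.182\\
upper bound&1.800&1.546&1.422&1.345&1.184
\end{tabular}
\end{center}
Both randomization and information beyond pairwise margins are needed. Deterministic rules have distortion at least $1+4/(k+1)$, and weighted-tournament rules have distortion at least $3$ for every $k$ (Section \ref{sec:restricted}).

\paragraph{Fairness properties.}
The rule behind Result 1 needs no adjustment when the objective changes.

\begin{result}[Theorems \ref{thm:fair} and \ref{thm:fairlower}]
Let $k\ge2$, and let the objective be the total cost of the worst-off $\alpha$ fraction of agents. For all $\alpha$ simultaneously, our rule has distortion at most
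\[
\min\Big\{3,\ 1+\frac{2k}{(k^2+k-1)\alpha}\Big\}.
\]
Every rule has distortion at least $\min\{3,\,1+2/((k+1)\alpha)\}$.
\end{result}

\paragraph{Open problems.}
Our upper bound concerns $k\ge2$. It does not narrow the gap for $D_1$, which remains the main open question in the area. We also leave the following open.

\begin{problem}
Does $k^3\big(D_k-1-2/(k+1)\big)$ converge, and to what? Our bounds confine its limit points to $[1/2,2]$.
\end{problem}

\subsection{Related Literature}
For a single winner, Random Dictatorship has distortion $3$ \cite{AP}. This was improved to $2.753$ \cite{CRWW}, then to $5/2$ \cite{Frank,Ye}, and then to about $2.137$ \cite{Shah} and $2.1248$ \cite{CFHRWY}.

When a committee is compared with the best committee of the same size, distortion can be unbounded \cite{CSV}. With the single-alternative benchmark, two winners suffice for distortion $1$ on the line \cite{Bi}. Peters \cite{Peters} connects this benchmark with \emph{undominated sets}. These are committees to which no alternative is preferred by more than a fraction $\beta$ of the agents. Such a set has distortion at most $1+2\beta/(1-\beta)$, and sets of size $k$ with $\beta=O(1/k)$ always exist \cite{JMW,CLRVW,NSL}. So the order $1+O(1/k)$ follows from earlier work. To our knowledge, the optimal coefficient and the next-order term were not known. No argument through a fixed undominated set can give them, by the deterministic lower bound above.

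Several of our tools are borrowed.
\begin{itemize}
\item Stable lotteries are due to Cheng et al.\ \cite{CJMW}, and their version with independent draws appears in \cite{CRTW}. Replacing the power in their definition by a general function $g$ is due to \cite{CLRVW}.
\item Shah \cite{Shah} and Cai et al.\ \cite{CFHRWY} used such lotteries for single-winner distortion. Our $g$ is a polynomial of the kind Shah considers. Like Cai et al., we prove an inequality for each agent whose correction term is controlled on average.
\item Slicing a metric into balls around the optimum comes from \cite{CR,CRWW}. Our lower bounds use the $(0,1,2,3)$-valued metrics of \cite{CR}. As in \cite{CR,PS}, they exploit a few alternatives with many first places.
\end{itemize}
The main new step is an inequality for arbitrary sets of alternatives (Lemma \ref{lem:sets}). It bounds the probability that a set beats the whole committee by how much agents interleave that set with its complement.

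\section{Preliminaries}
\subsection{Social Choice Rules}
There is a set $\V$ of $N$ agents and a set $\C$ of $m$ alternatives. An \emph{instance} gives each agent $v$ a strict ordering $\succ_v$ of $\C$. We write $\E_v$ and $\Pr_v$ for averages over a uniformly random agent. For sets $I,S\subseteq\C$, the notation $I\succ_v S$ means that $v$ prefers every member of $I$ to every member of $S$. The fraction of agents who rank $c$ first is $\plu(c)$.

A \emph{$k$-winner rule} maps each instance to a distribution over nonempty sets $S\subseteq\C$ with $|S|\le k$. It is a \emph{weighted-tournament rule} if this distribution depends only on the numbers $\Pr_v[c\succ_v c']$.

\subsection{Metric costs}
Costs are given by a metric $d$ on $\V\cup\C$, in which distinct points may be at distance $0$. The metric is \emph{consistent} if $c\succ_v c'$ implies $d(v,c)\le d(v,c')$. The cost of a committee $S$ to agent $v$ is $d(v,S)=\min_{c\in S}d(v,c)$.

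To construct metrics we use Lemma 1 of \cite{GKM}. It says that a nonnegative function on $\V\times\C$ extends to a metric if, for all $v,v',c,c'$,
\begin{equation}\label{eq:quad}
d(v,c)\le d(v,c')+d(v',c')+d(v',c).
\end{equation}

\subsection{Distortion}
Let $\phi(S,d)=\sum_v d(v,S)$. The \emph{distortion} of a rule is the least $D$ such that
\[
\E_S[\phi(S,d)]\le D\cdot\phi(\{o\},d)
\]
for every instance, every consistent metric $d$ and every $o\in\C$. We write $D_k$ for the infimum over $k$-winner rules.

\subsection{Fairness}
For $1\le h\le N$, let $\phi_h(S,d)$ be the sum of the $h$ largest costs $d(v,S)$. Distortion for $\phi_h$ is defined in the same way. The \emph{fairness ratio} is the least bound valid for all $h$. For $k=1$ this is the definition in \cite{GKM}.

\section{Lower bounds on distortion}
Given an instance and an alternative $o$, define $d_o$ as follows.
\begin{itemize}
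\item An agent who ranks $o$ first is at distance $0$ from $o$ and at distance $2$ from every other alternative.
\item Any other agent $v$ is at distance $1$ from each $c\succeq_v o$ and at distance $3$ from the rest.
\end{itemize}

\begin{lemma}\label{lem:test}
The function $d_o$ extends to a consistent metric. If $\plu(o)<1$, then for every committee $S$,
\[
\frac{\phi(S,d_o)}{\phi(\{o\},d_o)}=1+\frac{2\Pr_v[o\succ_v S]}{1-\plu(o)}.
\]
\end{lemma}
\begin{proof}
Consistency is clear. To check \eqref{eq:quad}, note two facts. If $c\ne o$, then $d_o(v',c')+d_o(v',c)\ge2$ for all $v',c'$. If $v$ does not rank $o$ first, then $d_o(v,c')\ge1$ for all $c'$. The first fact covers $d_o(v,c)=2$, the second covers $d_o(v,c)=1$, and together they cover $d_o(v,c)=3$.

Finally, $d_o(v,S)-d_o(v,o)$ equals $2$ when $o\succ_v S$ and $0$ otherwise, and $\E_v\,d_o(v,o)=1-\plu(o)$.
\end{proof}

\subsection{Arbitrary randomized rules}
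We add a few \emph{leaders} to the warm-up example. A rule that ignores them is penalized when a leader is optimal. A rule that selects them is penalized when some other alternative is optimal.

\begin{theorem}\label{thm:lower}
For every $k\ge1$,
\[
D_k\ge1+\frac{2}{k+1}\Big(1+\frac1{4k^2+10k+2}\Big).
\]
\end{theorem}
\begin{proof}
There are $k+2$ leaders and a set $B$ of $L$ other alternatives, with $L$ large. Let $\theta=1/(2k+2)$. A random agent ranks a uniformly random leader first. With probability $\theta$, she ranks all remaining alternatives in uniformly random order. Otherwise she ranks $B$ next and the remaining leaders last, each group in uniformly random order. All probabilities are rational, so finitely many agents realize this distribution.

Adding winners cannot increase costs, so assume $|S|=k$. Let $t$ be the number of leaders in $S$. We bound the average of
\[
Y(o,S)=(k+1)\,\frac{\Pr_v[o\succ_v S]}{1-\plu(o)}
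\]
over two choices of $o$.

\emph{Case (A): $o$ is a uniformly random leader.}
With probability $1-t/(k+2)$, we have $o\notin S$. In that event $o$ beats $S$ for all agents who rank $o$ first. It also does so for at least a $\theta/(k+1)$ fraction of the agents of each of the other $k+1-t$ leaders outside $S$. Since $\plu(o)=1/(k+2)$,
\[
\E_o Y\ge\Big(1-\frac t{k+2}\Big)\Big(1+\theta-\frac{\theta t}{k+1}\Big)
\ge1+\theta-\frac{(1+2\theta)t}{k+2}
=1+\frac{1-2t}{2(k+1)}.
\]
The second inequality is an equality for $t=0$. For $t\ge1$ it uses $1-t/(k+2)\le(k+1)/(k+2)$.

\emph{Case (B): $o$ is uniformly random in $B$.}
With probability at least $1-k/L$, we have $o\notin S$. Only agents whose leader is outside $S$ can then prefer $o$ to $S$, and
\begin{align*}
Y&=\Big(1-\frac t{k+2}\Big)\Big(\theta+\frac{(1-\theta)(k+1)}{k+1-t}\Big)\\
&=1+\frac{t\,\big(1-\theta(k+2-t)\big)}{(k+2)(k+1-t)}
\ \ge\ 1+\frac{t}{2k(k+2)}.
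\end{align*}
The last step uses $\theta(k+2-t)\le1/2$ and $k+1-t\le k$ for $t\ge1$.

Both bounds are affine in $t$, so we may replace $t$ by its mean $\tau$ under the rule. Set $X_A=(1-2\tau)/(2(k+1))$ and $X_B=\tau/(2k(k+2))$. Then
\[
2(k+1)X_A+4k(k+2)X_B=1,
\]
so one of $X_A,X_B$ is at least $1/(4k^2+10k+2)$. Apply Lemma \ref{lem:test} and let $L\to\infty$.
\end{proof}

\subsection{Tournament and deterministic rules}\label{sec:restricted}
The lower bound of \cite{GKM} for tournament rules survives the addition of winners, with the same idea.

\begin{theorem}
For every $k$, every randomized $k$-winner weighted-tournament rule has distortion at least $3$.
\end{theorem}
\begin{proof}
On the weighted tournament in which all pairs tie, the rule selects some alternative $o$ with probability at most $k/m$. Realize this tournament with two agents. One ranks $o$ first, and the other has the reverse ordering. By Lemma \ref{lem:test}, every committee that misses $o$ has ratio $3$ under $d_o$. The distortion is thus at least $3-2k/m$, and $m$ is arbitrary.
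\end{proof}

For every $\beta<2/(k+1)$, there is an instance in which each $k$-set $S$ has an alternative $o$ with $\Pr_v[o\succ_v S]\ge\beta$ \cite{CLRVW}. Lemma \ref{lem:test} then shows that deterministic rules have distortion at least $1+4/(k+1)$.

\section{A matching upper bound}
From now on, fix $k\ge2$ and put
\[
M=k^2+k-1,\qquad\lambda=\frac kM,\qquad g(z)=z^k+\lambda z^M\quad(0\le z\le1).
\]
The function $g$ is increasing and convex. Since $M+1=k(k+1)$,
\begin{equation}\label{eq:int}
\int_0^1g=\frac1{k+1}+\frac{\lambda}{M+1}=\lambda.
\end{equation}

\subsection{The rule}
Let $p$ be a distribution on $\C$. For each agent $v$, lay the alternatives along $[0,1]$ from her worst to her best, giving $c$ an interval of length $p_c$. Its left endpoint is $\ell_v(c)=p(\{c':c\succ_v c'\})$. The \emph{score} of $c$ is the average of $g$ over its interval:
\[
s_c(p)=\E_v\int_0^1 g\big(\ell_v(c)+u\,p_c\big)\,du .
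\]
The next lemma is the standard existence argument \cite{CJMW,CLRVW}.

\begin{lemma}\label{lem:exist}
There is a distribution $p$ with $s_c(p)\le\lambda$ for every $c\in\C$.
\end{lemma}
\begin{proof}
The function $\sum_c q_cs_c(p)$ is continuous and convex in $p$, and linear in $q$. Each agent's intervals tile $[0,1]$, so its value at $p=q$ is $\lambda$ by \eqref{eq:int}. The minimax theorem gives
\[
\min_p\max_q\sum_c q_cs_c(p)=\max_q\min_p\sum_c q_cs_c(p)\le\lambda.\qedhere
\]
\end{proof}

\paragraph{Stable Sampling.}
Take a distribution $p$ as in Lemma \ref{lem:exist}, which is a solution of a convex feasibility problem. Draw $k$ alternatives independently from $p$, and let $S$ be the set of alternatives drawn.

\medskip
The term $z^k$ in $g$ measures how often an alternative beats the committee. The term $\lambda z^M$ matters only in the top $O(1/k^2)$ of an agent's line. It protects agents who may be very close to the optimum, and its integral is the third-order term in our bound.

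\begin{theorem}\label{thm:upper}
Stable Sampling has distortion at most $1+2\lambda=1+2k/(k^2+k-1)$.
\end{theorem}

\subsection{From metrics to sets}
For a nonempty set $I\subseteq\C$ and an agent $v$, we record two points on her line:
\begin{itemize}
\item $b_v(I)$ is the left endpoint of the interval of her worst alternative in $I$;
\item $a_v(I)$ is the right endpoint of the interval of her best alternative outside $I$, with $a_v(\C)=0$.
\end{itemize}
No member of $I$ lies below $b_v(I)$, and only members of $I$ lie above $a_v(I)$. Hence
\[
0\le b_v(I)\le 1-p(I)\le a_v(I)\le1,
\qquad \Pr_S[I\succ_v S]=b_v(I)^k.
\]

Fix a consistent metric $d$ and an alternative $o$. Write
\[
r_v=d(v,o),\qquad x_c=d(o,c),\qquad I_t=\{c:x_c\le t\}\quad(t\ge0).
\]
Let $e_v=\max\{0,\,d(v,S)-r_v\}$ be the excess cost of agent $v$. If $e_v>t$, then each $c\in I_t$ satisfies $d(v,c)\le r_v+t<d(v,S)$, so $I_t\succ_v S$. Therefore
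\begin{equation}\label{eq:tail}
\Pr_S[e_v>t]\le b_v(I_t)^k.
\end{equation}
Also, if $c\succeq_v c'$, then
\begin{equation}\label{eq:inv}
x_c\le r_v+d(v,c)\le r_v+d(v,c')\le 2r_v+x_{c'}.
\end{equation}
The next lemma says that an agent who interleaves many of the sets $I_t$ with their complements must be far from $o$.

\begin{lemma}\label{lem:cross}
For every agent $v$,
\[
\int_0^\infty\big(a_v(I_t)^M-b_v(I_t)^M\big)\,dt\le2r_v.
\]
\end{lemma}
\begin{proof}
Let $Z$ be a random point of $[0,1]$ with $\Pr[Z\le z]=z^M$. The integrand equals $\Pr[b_v(I_t)<Z<a_v(I_t)]$.

Fix a value of $Z$, and let $c^*$ be an alternative whose closed interval contains it. If $Z>b_v(I_t)$, then some member of $I_t$ is ranked weakly below $c^*$. If $Z<a_v(I_t)$, then some nonmember is ranked weakly above $c^*$. So both inequalities can hold only when
\[
\min_{c'\preceq_v c^*}x_{c'}\le t<\max_{c\succeq_v c^*}x_c .
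\]
By \eqref{eq:inv}, this range of $t$ has length at most $2r_v$. Now average over $Z$.
\end{proof}

It remains to compare \eqref{eq:tail} with Lemma \ref{lem:cross} for one set at a time. This step does not involve the metric.

\begin{lemma}\label{lem:sets}
For every nonempty $I\subseteq\C$,
\[
\E_v\big[b_v(I)^k\big]\le\lambda\,\E_v\big[a_v(I)^M-b_v(I)^M\big].
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Apply \eqref{eq:tail}, Lemma \ref{lem:sets} and Lemma \ref{lem:cross} in turn:
\begin{equation}\label{eq:excess}
\E_S\E_v[e_v]\le\int_0^\infty\E_v\big[b_v(I_t)^k\big]dt\le2\lambda\,\E_v[r_v].
\end{equation}
Since $d(v,S)\le r_v+e_v$, the theorem follows.
\end{proof}

\subsection{An inequality for a single agent}
We derive Lemma \ref{lem:sets} from the following inequality. It is essential that the multiplier $W$ does not depend on $a$ or $b$.

\begin{lemma}\label{lem:agent}
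Let $0<\gamma<1$ and $\pi=1-\gamma$. For $0\le b\le\gamma\le a\le1$, define
\[
K(a,b)=\int_a^1g+\int_b^{b+a-\gamma}g .
\]
There is a number $W\ge0$, depending only on $k$ and $\gamma$, such that for all such $a,b$,
\begin{equation}\label{eq:agent}
b^k-\lambda(a^M-b^M)\le W\,\big(K(a,b)-\lambda\pi\big).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:sets}]
Let $\pi=p(I)$ and $\gamma=1-\pi$, and write $a_v,b_v$ for $a_v(I),b_v(I)$.

If $\pi=1$, then $b_v=0$ and there is nothing to prove. If $\pi=0$, then $a_v=1$, and any $c\in I$ gives $\E_v\,g(b_v)\le s_c(p)\le\lambda$. This is the claimed inequality.

Suppose $0<\pi<1$. On the line of $v$, the intervals of $I$ cover $[a_v,1]$ together with a subset of $[b_v,a_v]$ of length $a_v-\gamma$. Since $g$ is increasing, its integral over these intervals is at least $K(a_v,b_v)$. Thus
\[
\E_v\,K(a_v,b_v)\le\sum_{c\in I}p_cs_c(p)\le\lambda\pi .
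\]
Averaging \eqref{eq:agent} over the agents finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:agent}]
Put $\delta=a-\gamma$. Let $\pi_0=3/5$ if $k=2$, and $\pi_0=1/k$ if $k\ge3$.

\medskip
\emph{Case (A): $\pi\le\pi_0$.} We take $W=1/\pi$. Then \eqref{eq:agent} is equivalent to
\begin{equation}\label{eq:A}
K(a,b)-\pi g(b)\ge\lambda\pi(1-a^M).
\end{equation}
The left side is $Q_k+\lambda Q_M$, where
\[
Q_n=\int_a^1(z^n-b^n)\,dz+\int_0^\delta\big((b+u)^n-b^n\big)\,du .
\]
We first compare $Q_n$ with two extreme configurations. Define
\[
\beta_n=(b/\gamma)^{n-1},\qquad U_n=\int_\gamma^1(z^n-\gamma^n)\,dz,\qquad T_n=\int_a^1z^n\,dz .
\]
Comparing binomial expansions term by term gives
\[
(b+u)^n-b^n\ge\beta_n\big((\gamma+u)^n-\gamma^n\big).
\]
Since $b^n\le\beta_n\gamma^n$, we also have $z^n-b^n\ge\beta_n(z^n-\gamma^n)+(1-\beta_n)z^n$. Hence
\[
Q_n\ge\beta_nU_n+(1-\beta_n)T_n.
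\]
Because $0\le\beta_M\le\beta_k\le1$, the left side of \eqref{eq:A} is at least the convex combination
\[
\beta_M(U_k+\lambda U_M)+(\beta_k-\beta_M)(U_k+\lambda T_M)+(1-\beta_k)(T_k+\lambda T_M).
\]
We show that each of the three sums in it is at least $\lambda\pi(1-a^M)$.

For the third sum, we claim that $g(z)\ge k\pi z^{M-1}$ on $[0,1]$. If $k\ge3$, this holds because $k\pi\le1$ and $k\le M-1$. If $k=2$, then $k\pi\le6/5$, and $1-\frac65z^2+\frac25z^3$ decreases on $[0,1]$ to the value $1/5$. Integrating over $[a,1]$ and using $k=\lambda M$, we get
\[
T_k+\lambda T_M\ge\lambda\pi(1-a^M).
\]

For the other two sums, let $X=\int_\gamma^1(1-z^M)\,dz$. We claim that
\begin{equation}\label{eq:UX}
U_k\ge\lambda X.
\end{equation}
As functions of $\pi$, both sides vanish at $0$. The derivative of their difference is $\lambda H(\pi)$, where
\[
H(\pi)=M\pi(1-\pi)^{k-1}-1+(1-\pi)^M .
\]
We have $H(0)=0$ and
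\[
H'(\pi)=M(1-\pi)^{k-2}\big[1-k\pi-(1-\pi)^{k^2}\big].
\]
The bracket is concave and vanishes at $0$, so $H$ first increases and then decreases. It is therefore enough to check that $H(\pi_0)\ge0$. The quantity $M\pi_0(1-\pi_0)^{k-1}$ equals $6/5$ when $k=2$, and is at least $k/e>1$ when $k\ge3$. This proves \eqref{eq:UX}. Finally,
\begin{align*}
X+U_M&=\pi(1-\gamma^M)\ge\pi(1-a^M),\\
X+T_M&=\int_\gamma^a(1-z^M)\,dz+(1-a)\ge\pi(1-a^M).
\end{align*}
Together with \eqref{eq:UX}, these bound the first two sums.

\medskip
\emph{Case (B): $\pi>\pi_0$.} We take
\[
W=\frac{(k+1)\gamma^{k-1}}{1-\gamma^k},\qquad\text{so that}\qquad W\,\frac{\gamma-\gamma^{k+1}}{k+1}=\gamma^k .
\]
Let $A=a^{k+1}$ and $\beta=(b/\gamma)^k$. Since $M\ge k$, equation \eqref{eq:int} gives $\int_0^ag\le\lambda A$. Since $b+u\ge(b/\gamma)(\gamma+u)$,
\[
\int_b^{b+\delta}g\ge\beta\int_0^\delta(\gamma+u)^k\,du=\beta\,\frac{A-\gamma^{k+1}}{k+1}.
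\]
Therefore
\begin{align*}
W\big(K(a,b)-\lambda\pi\big)&\ge W\Big(\lambda(\gamma-A)+\beta\,\frac{A-\gamma^{k+1}}{k+1}\Big)\\
&=b^k-W(A-\gamma)\Big(\lambda-\frac{\beta}{k+1}\Big).
\end{align*}
The last factor lies in $[0,\lambda]$. If $A\le\gamma$, then \eqref{eq:agent} follows at once. Otherwise, since $b\le\gamma$, it is enough to prove
\begin{equation}\label{eq:B}
W(A-\gamma)\le a^M-\gamma^M .
\end{equation}
We have $a^M\ge A^k$ because $M\le k(k+1)$, and $\gamma^M\le A^k\gamma^{k^2-1}$ because $\gamma<A$. So the right side of \eqref{eq:B} is at least $A^k(1-\gamma^{k^2-1})$. With $y=\gamma/A$, the left side is
\[
\frac{(k+1)\,y^{k-1}(1-y)\,A^k}{1-\gamma^k}\le\frac{c_kA^k}{1-\gamma^k},
\qquad c_k=\Big(1+\frac1k\Big)\Big(1-\frac1k\Big)^{k-1},
\]
where we maximized over $y$. It remains to verify that $c_k\le(1-\gamma^k)(1-\gamma^{k^2-1})$ for $\gamma\le1-\pi_0$.
\begin{itemize}
\item For $k=2$, we have $c_2=3/4$, and the product is at least $0.84\cdot0.936>0.78$.
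\item For $k=3$, we have $c_3=16/27<0.6$, and the product is at least $\frac{19}{27}\big(1-\frac{256}{6561}\big)>0.67$.
\item For $k\ge4$, both factors of $c_k$ decrease with $k$, so $c_k\le135/256<0.53$. The product is at least $(1-e^{-1})(1-e^{-3})>0.6$.\qedhere
\end{itemize}
\end{proof}

\section{Fairness in distortion}
A bound on the average excess cost does not by itself protect a small group of agents. We now show that the whole distribution of excess costs is controlled. The notation of the previous section remains in force.

\subsection{Bounding the fairness ratio of Stable Sampling}

\begin{lemma}\label{lem:dom}
For every $t\ge0$, we have $\Pr_{v,S}[e_v>t]\le\Pr_v[2r_v>t]$.
\end{lemma}
\begin{proof}
Let $I=I_t$, $J=\C\setminus I$, $\gamma=p(J)$, $\pi=1-\gamma$ and $b_v=b_v(I)$. Let $w$ be the fraction of agents who prefer some member of $J$ to $o$. By \eqref{eq:inv}, each such agent has $2r_v>t$. In view of \eqref{eq:tail}, it is enough to prove $\E_v[b_v^k]\le w$. This is trivial for $\gamma=0$, so assume $\gamma>0$.

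We first show that
\begin{equation}\label{eq:F1}
\E_v[b_v^k]\le\frac{\lambda(k+1)\gamma^k}{1+\gamma+\dots+\gamma^k}.
\end{equation}
If $\gamma=1$, this follows from $s_o(p)\le\lambda$. Otherwise, the integral of $g$ over the intervals of $I$ is at least
\[
\int_0^\pi(b_v+u)^k\,du\ge\Big(\frac{b_v}{\gamma}\Big)^k\int_0^\pi(\gamma+u)^k\,du
=b_v^k\,\frac{1-\gamma^{k+1}}{(k+1)\gamma^k}.
\]
Its average over agents is at most $\lambda\pi$, which gives \eqref{eq:F1}.

Next we bound $w$ from below. By \eqref{eq:int}, the integral of $g$ over the intervals of $J$ is on average at least $\lambda-\lambda\pi=\lambda\gamma$. Put
\[
\eta=\frac1\gamma\int_0^\gamma(1-u)^k\,du.
\]
If these intervals lie in $[0,z]$, then the integral is at most $\int_0^\gamma g(z-u)\,du\le\gamma\eta\,g(z)$, because
\[
g(z-u)\le g(z(1-u))\le(1-u)^kg(z).
\]
Use $z=\ell_v(o)$ for agents with $o\succ_v J$, and $z=1$ for the others. Since $\E_v\,g(\ell_v(o))\le s_o(p)\le\lambda$, we obtain $\lambda\le\eta\big(\lambda+(1+\lambda)w\big)$. That is,
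\begin{equation}\label{eq:F2}
w\ge\frac{\lambda}{1+\lambda}\Big(\frac1\eta-1\Big).
\end{equation}

Suppose $k\ge3$. By the AM--GM inequality, \eqref{eq:F1} is at most $\lambda\gamma^{k/2}\le\lambda\gamma$. Integrating $(1-u)^k\le(1+ku/2)^{-2}$ gives $1/\eta-1\ge k\gamma/2$. Since $2(1+\lambda)\le28/11<k$, inequality \eqref{eq:F2} gives $w\ge\lambda\gamma$, as required.

Suppose $k=2$. Then $\lambda=2/5$ and $\eta=1-\gamma+\gamma^2/3$, and we need
\[
\frac65\cdot\frac{\gamma^2}{1+\gamma+\gamma^2}\le\frac27\cdot\frac{\gamma(3-\gamma)}{3-3\gamma+\gamma^2}.
\]
Clearing denominators turns this into $15-53\gamma+73\gamma^2-26\gamma^3\ge0$. On $[0,1]$ the left side is at least $15-53\gamma+47\gamma^2$, which is positive because its discriminant is $-11$.
\end{proof}

\begin{theorem}\label{thm:fair}
For every instance, consistent metric $d$, alternative $o$ and $1\le h\le N$, Stable Sampling satisfies
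\[
\E_S[\phi_h(S,d)]\le\min\Big\{3,\ 1+2\lambda\frac Nh\Big\}\,\phi_h(\{o\},d).
\]
\end{theorem}
\begin{proof}
Let $\Sigma$ be the sum of the $h$ largest values $e_v$. Then $\phi_h(S,d)\le\phi_h(\{o\},d)+\Sigma$. By \eqref{eq:excess},
\[
\E_S[\Sigma]\le2\lambda\sum_v r_v\le2\lambda\frac Nh\,\phi_h(\{o\},d).
\]
For the other bound, let $\tau$ be the $h$-th largest of the numbers $2r_v$, and write $y^+=\max\{y,0\}$. We have $\Sigma\le h\tau+\sum_v(e_v-\tau)^+$. Integrating Lemma \ref{lem:dom} over $t\ge\tau$ gives
\[
\E_S[\Sigma]\le h\tau+\sum_v(2r_v-\tau)^+=2\,\phi_h(\{o\},d).\qedhere
\]
\end{proof}

For randomized rules, a bound on the fairness ratio need not extend to convex objectives \cite{GKM}. Lemma \ref{lem:dom} does give this extension for separable ones.

\begin{corollary}
For every nondecreasing convex function $\psi$ on $[0,\infty)$,
\[
\E_S\sum_v\psi\big(d(v,S)/3\big)\le\sum_v\psi\big(d(v,o)\big).
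\]
\end{corollary}
\begin{proof}
Monotonicity and convexity give $\psi(d(v,S)/3)\le\frac13\psi(r_v)+\frac23\psi(e_v/2)$. Lemma \ref{lem:dom} gives $\E_S\E_v\,\psi(e_v/2)\le\E_v\,\psi(r_v)$.
\end{proof}

\subsection{Tightness}
\begin{theorem}\label{thm:fairlower}
For every rational $\alpha\in(0,1]$, every $k$-winner rule has distortion at least $\min\{3,\,1+2/((k+1)\alpha)\}$ for the objective $\phi_{\alpha N}$.
\end{theorem}
\begin{proof}
Let every ordering of $m$ alternatives occur equally often, with $h=\alpha N$ an integer. Some alternative $o$ is selected with probability at most $k/m$. Set $d(v,c)=1$ if $c\succeq_v o$, and $d(v,c)=3$ otherwise. This function is consistent and satisfies \eqref{eq:quad}, and $\phi_h(\{o\},d)=h$.

If $o\notin S$, then at least $N/(k+1)$ agents pay $3$. Hence $\phi_h(S,d)\ge h+2\min\{h,\,N/(k+1)\}$. Let $m\to\infty$.
\end{proof}

Thus Stable Sampling is exactly optimal for every $\alpha\le1/(k+1)$. For every other $\alpha$, the amount by which its distortion exceeds $1$ is within a factor $(k+1)\lambda=1+1/(k^2+k-1)$ of the best possible.

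\section{Conclusions}
We have shown that the optimal metric distortion of $k$ random winners is $1+2/(k+1)+\Theta(k^{-3})$. The instance with all orderings equally frequent, which suggests the value $2$ for a single winner, is never the worst case, but it is worst up to a third-order term. One lottery achieves this bound together with the optimal fairness ratio and nearly optimal guarantees for every worst-off group. The exact value of $D_k$ is still unknown for each fixed $k$, including $k=1$.

\end{document}
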